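\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\LL{\mathcal{L}_{p,s}}
\def\QQ{\mathcal{Q}}
\def\xp{\mathbb{X}_p(\Omega)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the mixed Brezis--Oswald theorem]
{A short proof of the Brezis--Oswald theorem for mixed local and nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Biagi, Mugnai and Vecchi
on positive solutions of sublinear Dirichlet problems for
$$\LL=-\Delta_p+(-\Delta)^s_p.$$
One estimate, which comes from the triangle inequality in the plane, yields the
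strong maximum principle, uniqueness, and the necessity of the spectral conditions.
No regularity of solutions is used, not even boundedness. The proof covers every
$p>1$ and every bounded open set, and needs no sign condition on the nonlinearity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $1<p<\infty$ and $0<s<1$, and let $\LL=-\Delta_p+(-\Delta)^s_p$ be the sum of the
$p$-Laplacian and of the fractional $p$-Laplacian
$$(-\Delta)^s_pu(x)=2\,\mathrm{P.V.}\int_{\R^n}
\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+ps}}\,dy.$$
The subject of this note is the problem
\begin{equation}\label{eq:P}
\begin{cases}
\LL u=f(x,u)&\text{in }\Omega,\\
u\gneqq0&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
on a nonempty bounded open set $\Omega\subset\R^n$.

For the Laplacian, Brezis and Oswald \cite{BO} proved that there is at most one
solution when $f(x,t)/t$ is decreasing, and that the signs of two principal
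eigenvalues decide whether there is one. Their theorem was extended to $-\Delta_p$
by D\'iaz and Sa\'a \cite{DS}, to $(-\Delta)_p^s$ by Iannizzotto and Mugnai \cite{IM},
and to $\LL$ by Biagi, Mugnai and Vecchi \cite{BMV1,BMV2}. We keep the first four
hypotheses of \cite{BMV1}:
\begin{itemize}
\item[(f1)] $f$ is a real Carath\'eodory function on $\Omega\times[0,\infty)$;
\item[(f2)] each $f(\cdot,t)$, $t\ge0$, is essentially bounded;
\item[(f3)] for some $c_p>0$, $|f(x,t)|\le c_p(1+t^{p-1})$ for a.e.\ $x$ and all $t\ge0$;
\item[(f4)] for a.e.\ $x$, the quotient $g(x,t):=f(x,t)/t^{p-1}$ strictly decreases in $t>0$.
\end{itemize}
The limits of this quotient are denoted by
$$a_0(x):=\lim_{t\to0^+}g(x,t),\qquad a_\infty(x):=\lim_{t\to\infty}g(x,t).$$
The natural space and energy for \eqref{eq:P} are
\begin{gather*}
\xp:=\{u\in W^{1,p}(\R^n):\ u=0\text{ a.e.\ in }\R^n\setminus\Omega\},\\
\QQ(u):=\int_\Omega|\nabla u|^p\,dx+\iint_{\R^{2n}}\frac{|u(x)-u(y)|^p}{|x-y|^{n+ps}}\,dx\,dy,
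\end{gather*}
and for $a=a_0$ or $a=a_\infty$ we put
$$\lambda_1(\LL-a):=\inf\bigg\{\QQ(\varphi)-\int_{\{\varphi\ne0\}}a\,|\varphi|^p\,dx:\
\varphi\in\xp,\ \|\varphi\|_{L^p(\Omega)}=1\bigg\}.$$
We shall prove the following statement.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a nonempty bounded open set, let $1<p<\infty$ and $0<s<1$,
and let $f$ satisfy \emph{(f1)--(f4)}.
\begin{itemize}
\item[(1)] Problem \eqref{eq:P} has at most one weak solution, and a weak solution
is positive a.e.\ in $\Omega$.
\item[(2)] A weak solution exists if and only if
\begin{equation}\label{eq:spectral}
\lambda_1(\LL-a_0)<0<\lambda_1(\LL-a_\infty).
\end{equation}
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.2]{BMV1}. That theorem assumes in addition that
$\partial\Omega$ is $C^1$ and that $f>0$ on $\Omega\times(0,\rho_f)$ for some
$\rho_f>0$ (hypothesis (f5) there). It gives the necessity of the second inequality
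in \eqref{eq:spectral} for $p=2$; the other values of $p$ were settled in \cite{BMV2}.

Our contribution is the proof. The argument of \cite{BMV1} has four separate
ingredients: a logarithmic estimate for positivity; a De Giorgi iteration for
boundedness, which makes the quotients $v^p/(u+\e)^{p-1}$ admissible test functions;
the local and the discrete Picone inequalities; and a study of first eigenfunctions
with an indefinite weight. Garain's later treatment of anisotropic mixed operators
\cite{G} follows \cite{BMV1,BMV2} and uses the same tools, as well as (f5). The
original route of \cite{BO} goes through boundary regularity and a Hopf lemma, which
for mixed operators are substantial results of Antonini and Cozzi \cite{AC}.

None of these tools is used here. Given a solution $u$ and any $\varphi\in\xp$, we
test the equation with
$$(u^p+t|\varphi|^p)^{1/p}-u,\qquad t>0.$$
This is a Lipschitz function of the pair $(u,\varphi)$, so it is admissible whether
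or not $u$ is bounded or positive. The outcome is estimate \eqref{eq:key}. As
$t\to0^+$, one of its terms blows up unless $u>0$ a.e., and the other gives
$\int_\Omega g(x,u)|\varphi|^p\,dx\le\QQ(\varphi)$. Uniqueness and the necessity of
\eqref{eq:spectral} then take a few lines each.

Several of the ideas are borrowed. Lemma \ref{lem:hidden} is the known
\emph{hidden convexity} of the energy. It goes back to Benguria (see
\cite[Lemma 4]{BBL}) and to \cite{DS} in the local case, and to Lindgren and Lindqvist
\cite{LL} and Franzina and Palatucci \cite{FP} in the nonlocal case; the use of the
triangle inequality is as in \cite{FP}. Hidden convexity was combined with the equation
to study positive eigenfunctions by Brasco and Franzina \cite{BF1} and in \cite{FP}.
Its equivalence with Picone inequalities, from which bounds like \eqref{eq:hardy} are
usually derived \cite{AH}, is shown in \cite{BF2}. For local equations, uniqueness
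without boundary regularity is proved by Mosconi \cite{M} and by Brasco, Prinari and
Zagati \cite{BPZ}. The latter paper, on the Lane--Emden equation, is the closest to ours
in spirit, since it needs only hidden convexity and a minimum principle. In these works
positivity is assumed or proved separately. The step we have not found elsewhere is to
start from a solution that may vanish and to keep the nonlocal remainder in the convexity
inequality, so that the maximum principle comes out of the same estimate. Existence is
obtained by minimization, as in \cite{BO}.

Section \ref{sec:prel} fixes the notation and proves hidden convexity. The main
estimate and the maximum principle are in Section \ref{sec:smp}, and uniqueness is in
Section \ref{sec:uniq}. Section \ref{sec:eig} deals with the two eigenvalues, and
Section \ref{sec:ex} proves existence and concludes the proof of Theorem \ref{thm:main}.

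\section{Notation and preliminary results}\label{sec:prel}

From now on (f1)--(f4) are in force. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and
$$\delta u(x,y):=u(x)-u(y),\qquad d\mu:=|x-y|^{-n-ps}\,dx\,dy.$$
For $u,\varphi\in\xp$ we set
$$\langle\LL u,\varphi\rangle:=\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx
+\iint_{\R^{2n}}|\delta u|^{p-2}\,\delta u\,\delta\varphi\,d\mu .$$
Gradients of functions in $\xp$ vanish a.e.\ outside $\Omega$, so the local integrals
may equally be taken over $\R^n$.

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{eq:P} is a function $u\in\xp$ with $u\ge0$ a.e.\ and
$|\{u>0\}|>0$, such that
\begin{equation}\label{eq:weak}
\langle\LL u,\varphi\rangle=\int_\Omega f(x,u)\,\varphi\,dx\qquad\text{for all }\varphi\in\xp.
\end{equation}
\end{definition}

We use three textbook facts; see \cite[Chapters 3 and 9]{B}.

\begin{itemize}
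\item[(A)] \emph{Difference quotients.} A function $z\in L^p(\R^n)$ lies in
$W^{1,p}(\R^n)$ if and only if $\|z(\cdot+h)-z\|_p\le C|h|$ for some $C$ and all
$h\in\R^n$. In that case $(z(\cdot+re)-z)/r\to\nabla z\cdot e$ in $L^p$ as $r\to0$,
for every unit vector $e$. In particular $\QQ$ is finite and continuous on $\xp$,
because $\min\{1,|h|^p\}\,|h|^{-n-ps}$ is integrable.

\item[(B)] \emph{Convexity.} $\QQ$ is convex, with G\^ateaux derivative $p\,\LL$. Hence
$$p\,\langle\LL u,w-u\rangle\le\QQ(w)-\QQ(u)\qquad\text{for all }u,w\in\xp.$$

\item[(C)] \emph{Compactness.} If $u_j\in\xp$ and $\QQ(u_j)$ is bounded, then along a
subsequence $u_j\to u$ in $L^p$, with $u\in\xp$ and $\QQ(u)\le\liminf\QQ(u_j)$.
Indeed, $\xp$ is a closed subspace of $W^{1,p}_0(B)$ for a ball $B\supset\overline\Omega$,
where the Poincar\'e inequality and Rellich's theorem hold, and continuous convex
functionals are weakly lower semicontinuous.
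\end{itemize}

By (f3) and (f4), for a.e.\ $x\in\Omega$,
\begin{equation}\label{eq:g}
-c_p\le a_\infty(x)<g(x,t)<a_0(x)\le+\infty\quad(t>0),\qquad |g(x,t)|\le2c_p\quad(t\ge1).
\end{equation}
Since $f(x,\cdot)$ is continuous at $0$, it follows that
\begin{equation}\label{eq:flow}
f(x,t)\ge-c_p\,t^{p-1}\qquad\text{for all }t\ge0.
\end{equation}

\begin{lemma}\label{lem:hidden}
For $u,\varphi\in\xp$ and $t>0$, let
\begin{equation}\label{eq:wD}
w_t:=(|u|^p+t|\varphi|^p)^{1/p},\qquad D_t:=|\delta u|^p+t|\delta\varphi|^p-|\delta w_t|^p.
\end{equation}
Then $D_t\ge0$, $w_t\in\xp$, and
\begin{equation}\label{eq:hidden}
\QQ(w_t)-\QQ(u)+\iint_{\R^{2n}}D_t\,d\mu\le t\,\QQ(\varphi).
\end{equation}
\end{lemma}

\begin{proof}
The number $w_t(x)$ is the $\ell^p$ norm of the vector $(u(x),t^{1/p}\varphi(x))\in\R^2$,
so $D_t\ge0$ by the triangle inequality. Integrating $D_t(x+h,x)\ge0$ in $x$ gives
$$\|w_t(\cdot+h)-w_t\|_p^p\le\|u(\cdot+h)-u\|_p^p+t\,\|\varphi(\cdot+h)-\varphi\|_p^p .$$
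By (A), $w_t\in\xp$ and
$\|\nabla w_t\cdot e\|_p^p\le\|\nabla u\cdot e\|_p^p+t\|\nabla\varphi\cdot e\|_p^p$ for
every unit vector $e$. The average of $|\xi\cdot e|^p$ over the unit sphere is a fixed
positive multiple of $|\xi|^p$, so
$$\int_\Omega|\nabla w_t|^p\,dx\le\int_\Omega|\nabla u|^p\,dx+t\int_\Omega|\nabla\varphi|^p\,dx .$$
Adding the $\mu$-integral of the identity
$|\delta w_t|^p+D_t=|\delta u|^p+t|\delta\varphi|^p$ gives \eqref{eq:hidden}.
\end{proof}

\section{Strong maximum principle}\label{sec:smp}

The next theorem is the core of the proof.

\begin{theorem}\label{thm:key}
If $u$ is a weak solution of \eqref{eq:P}, then $u>0$ a.e.\ in $\Omega$ and
\begin{equation}\label{eq:hardy}
\int_\Omega g(x,u)\,|\varphi|^p\,dx\le\QQ(\varphi)\qquad\text{for all }\varphi\in\xp.
\end{equation}
The integral converges absolutely, and equality holds for $\varphi=u$.
\end{theorem}

\begin{proof}
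Fix $\varphi\in\xp$ and let $w_t,D_t$ be as in \eqref{eq:wD}. Testing \eqref{eq:weak}
with $w_t-u$ and using (B), we get
$p\int_\Omega f(x,u)(w_t-u)\,dx\le\QQ(w_t)-\QQ(u)$. By Lemma \ref{lem:hidden}, therefore,
\begin{equation}\label{eq:key}
\int_\Omega p\,f(x,u)\,\frac{w_t-u}{t}\,dx+\iint_{\R^{2n}}\frac{D_t}{t}\,d\mu\le\QQ(\varphi)
\qquad\text{for all }t>0.
\end{equation}
The second integrand is nonnegative. As for the first, the convexity of $\tau\mapsto\tau^p$
gives $0\le p\,u^{p-1}(w_t-u)\le w_t^p-u^p=t|\varphi|^p$. Since $w_t\ge u$,
\eqref{eq:flow} then yields
\begin{equation}\label{eq:lower}
p\,f(x,u)\,\frac{w_t-u}{t}\ge-c_p|\varphi|^p .
\end{equation}
So Fatou's lemma applies to each term of \eqref{eq:key} as $t\to0^+$.

\smallskip
\emph{The second term.} Let $P:=\{u>0\}$ and $Z:=\{u=0,\ \varphi\ne0\}$. For fixed
$(x,y)\in P\times Z$ we have $w_t(x)=u(x)+O(t)$ and $w_t(y)=t^{1/p}|\varphi(y)|$. As $p>1$,
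\begin{align*}
D_t(x,y)&=u(x)^p+O(t)-\big|u(x)-t^{1/p}|\varphi(y)|+O(t)\big|^p\\
&=p\,u(x)^{p-1}|\varphi(y)|\,t^{1/p}+o(t^{1/p}),
\end{align*}
and thus $D_t/t\to+\infty$ on $P\times Z$. On the other hand, \eqref{eq:key} and
\eqref{eq:lower} bound the $\mu$-integral of $D_t/t$ by $\QQ(\varphi)+c_p\|\varphi\|_p^p$.
Fatou's lemma forces $\mu(P\times Z)=0$. Since $\mu$ has positive density and $|P|>0$,
this means $|Z|=0$. For any ball compactly contained in $\Omega$ we may choose
$\varphi$ nonzero on that ball, so $u>0$ a.e.\ in $\Omega$.

\smallskip
\emph{The first term.} Now that $u>0$, we have $p\,(w_t-u)/t\to|\varphi|^p/u^{p-1}$
a.e.\ in $\Omega$. Dropping the second term of \eqref{eq:key} and applying Fatou's lemma
to the first gives \eqref{eq:hardy}. The integral there converges absolutely because
$g\ge-c_p$. Equality for $\varphi=u$ is \eqref{eq:weak} tested with $u$.
\end{proof}

\section{Uniqueness of weak solutions}\label{sec:uniq}

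\begin{theorem}\label{thm:uniq}
Any two weak solutions $u,v$ of \eqref{eq:P} coincide a.e.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:key}, both are positive a.e.\ in $\Omega$ and
$$\int_\Omega g(x,u)\,v^p\,dx\le\QQ(v)=\int_\Omega g(x,v)\,v^p\,dx .$$
The same holds with $u$ and $v$ exchanged, and all the integrals are finite. The sum of
the two inequalities is
$$\int_\Omega\big(g(x,u)-g(x,v)\big)(v^p-u^p)\,dx\le0 .$$
By (f4) the integrand is positive wherever $u\ne v$, and it is zero elsewhere.
\end{proof}

\section{The eigenvalue conditions}\label{sec:eig}

The following compactness lemma serves twice: it gives the strict sign of
$\lambda_1(\LL-a_\infty)$ here, and coercivity in Section \ref{sec:ex}.

\begin{lemma}\label{lem:eig}
The following are equivalent:
\begin{itemize}
\item[(i)] $\lambda_1(\LL-a_\infty)>0$;
\item[(ii)] $\QQ(\varphi)>\int_\Omega a_\infty|\varphi|^p\,dx$ for all $\varphi\in\xp\setminus\{0\}$;
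\item[(iii)] for some integer $k\ge1$ and all $\varphi\in\xp$,
$$\QQ(\varphi)-\int_\Omega g(x,k)\,|\varphi|^p\,dx\ge\frac1k\,\|\varphi\|_p^p .$$
\end{itemize}
\end{lemma}

\begin{proof}
Since $g(\cdot,k)>a_\infty$, (iii) implies (i), and clearly (i) implies (ii). Suppose
that (iii) fails. Then for each $k$ there is $\varphi_k\in\xp$ with $\|\varphi_k\|_p=1$ and
$$\QQ(\varphi_k)<\int_\Omega g(x,k)\,|\varphi_k|^p\,dx+\frac1k\le2c_p+1 .$$
By (C), a subsequence converges in $L^p$ to some $\varphi\in\xp$ with $\|\varphi\|_p=1$.
Along it $|\varphi_k|^p\to|\varphi|^p$ in $L^1$, while $g(\cdot,k)\to a_\infty$ a.e.\ and
boundedly. Hence
$\QQ(\varphi)\le\liminf\QQ(\varphi_k)\le\int_\Omega a_\infty|\varphi|^p\,dx$, and (ii) fails.
\end{proof}

\begin{proposition}\label{prop:nec}
If \eqref{eq:P} has a weak solution $u$, then \eqref{eq:spectral} holds.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:key} and \eqref{eq:g},
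$$\QQ(u)=\int_\Omega g(x,u)\,u^p\,dx<\int_\Omega a_0\,u^p\,dx ,$$
so the function $u/\|u\|_p$ shows that $\lambda_1(\LL-a_0)<0$. For the same reasons,
every nonzero $\varphi\in\xp$ satisfies
$$\QQ(\varphi)\ge\int_\Omega g(x,u)\,|\varphi|^p\,dx>\int_\Omega a_\infty|\varphi|^p\,dx ,$$
so $\lambda_1(\LL-a_\infty)>0$ by Lemma \ref{lem:eig}.
\end{proof}

\section{Existence}\label{sec:ex}

Extend $f$ by $f(x,t):=f(x,0)$ for $t<0$, and define
$$F(x,t):=\int_0^tf(x,\tau)\,d\tau,\qquad
E(u):=\frac1p\,\QQ(u)-\int_\Omega F(x,u)\,dx\quad(u\in\xp).$$
By (f1), (f3) and dominated convergence, the last integral is continuous and G\^ateaux
differentiable on $L^p(\Omega)$. Thus every minimizer of $E$ on $\xp$ satisfies
\eqref{eq:weak}.

\begin{proposition}\label{prop:suff}
If \eqref{eq:spectral} holds, then $E$ has a minimizer $u\ge0$ on $\xp$, and $E(u)<0$.
In particular, $u$ is a weak solution of \eqref{eq:P}.
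\end{proposition}

\begin{proof}
\emph{The minimum is attained.} By \eqref{eq:flow}, $f(x,0)\ge0$, so $F(x,t)\le0$ for
$t\le0$. Moreover $v^+=\max\{v,0\}$ satisfies $\QQ(v^+)\le\QQ(v)$. Hence
$E(v^+)\le E(v)$ for all $v\in\xp$, and $E$ has a minimizing sequence of functions $u_j\ge0$.

Let $k$ be as in Lemma \ref{lem:eig}(iii). The difference $f(x,t)-g(x,k)t^{p-1}$ is
uniformly bounded for $0\le t\le k$, and it is nonpositive for $t\ge k$ by (f4).
Integrating, we find a constant $C$ with $pF(x,t)\le g(x,k)t^p+C$ for a.e.\ $x$ and all
$t\ge0$. Therefore
$$p\,E(u_j)+C|\Omega|\ \ge\ \QQ(u_j)-\int_\Omega g(x,k)\,u_j^p\,dx\ \ge\ \frac1k\,\|u_j\|_p^p .$$
The left-hand side is bounded above. This bounds $\|u_j\|_p$, and then also $\QQ(u_j)$,
since $|g(\cdot,k)|\le2c_p$. By (C), a subsequence converges in $L^p$ to some $u\in\xp$
with $u\ge0$ and $E(u)\le\liminf E(u_j)=\inf E$.

\smallskip
\emph{The minimum is negative.} As $\lambda_1(\LL-a_0)<0$, there is $\varphi\in\xp$ with
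$\QQ(\varphi)<\int_{\{\varphi\ne0\}}a_0|\varphi|^p\,dx$. We may take $\varphi\ge0$,
because $\QQ(|\varphi|)\le\QQ(\varphi)$. By (f4), $f(x,\tau)\ge g(x,t)\tau^{p-1}$ for
$0<\tau\le t$, whence $pF(x,t)\ge g(x,t)t^p$. Thus, for $\e>0$,
$$\frac{p\,E(\e\varphi)}{\e^p}\le\QQ(\varphi)-\int_{\{\varphi>0\}}g(x,\e\varphi)\,\varphi^p\,dx .$$
As $\e\downarrow0$, the integrand is at least $-c_p\varphi^p$ and increases to
$a_0\varphi^p$. By monotone convergence the right-hand side is negative for small $\e$.
So $E(u)<0=E(0)$, and $u\ne0$.
\end{proof}

\begin{remark}
The nonlocal energy has to be kept in the first step. In the arXiv version of
\cite[Proposition 6.2]{BMV1}, coercivity is deduced from that of the purely local
functional, which \eqref{eq:spectral} does not guarantee. Indeed, pairs $(x,y)$ with
$|x-y|>\operatorname{diam}\Omega$ contribute a fixed positive multiple of $\|u\|_p^p$ to
$\QQ(u)$, so there is a number $b$ strictly between the first eigenvalues of $-\Delta_p$
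and of $\LL$. For $f(x,t)=1+b\,t^{p-1}$ condition \eqref{eq:spectral} holds, but the
local functional is unbounded below.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Theorems \ref{thm:key} and \ref{thm:uniq}. The two implications in
part (2) are Propositions \ref{prop:nec} and \ref{prop:suff}.
\end{proof}

\end{document}
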